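\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{Global weak solutions of volume-preserving\\ fractional mean-curvature flow of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of volume-preserving fractional mean-curvature flow for every order $s\in(0,1)$, every dimension $d\ge2$ and every bounded open initial set of finite fractional perimeter. The solutions are limits of a thresholding scheme, and no convergence of the energies is assumed. They conserve the volume exactly, stay in a fixed ball and satisfy the motion law in the sense of barriers. Their interface is a null set at almost every time. The main estimate is a H\"older bound for the time integral of the Lagrange multiplier, which needs no control of the area of the interface. Next we prove weak-strong uniqueness. Finally we show that the solutions converge exponentially fast to a ball if the initial isoperimetric deficit is small, whatever the regularity and topology of the initial set.

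\medskip
\noindent\emph{2020 Mathematics Subject Classification:} Primary 53E10; Secondary 35R11, 35D40, 65M12.

\noindent\emph{Keywords:} Fractional perimeter; Volume constraint; Thresholding; Barriers; Weak-strong uniqueness
\end{abstract}

\section*{Introduction}

When two phases interact over long distances, the area of their interface is replaced by a nonlocal energy. The basic example is the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS},
\[
 P(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx,\qquad K(z)=|z|^{-d-s},\quad s\in(0,1).
\]
Its first variation is the fractional mean curvature
\[
 H(x,E)=\mathrm{p.v.}\int\big(1-2\chi_E(y)\big)K(x-y)\,dy .
\]
If the amount of each phase is conserved, the gradient flow of $P$ is
\begin{equation}\label{flow}
 V=\lambda(t)-H\quad\text{on }\partial E_t,\qquad |E_t|=|E_0|,
\end{equation}
where $V$ is the outer normal velocity. For smooth solutions, the Lagrange multiplier $\lambda$ is the average of $H$ over the interface.

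Julin and La Manna \cite{JL1} proved short-time existence of classical solutions of \eqref{flow}. Convex sets evolve smoothly for all times and converge to a ball, by the work of Cinti, Sinestrari and Valdinoci \cite{CSV2}, Cesaroni and Novaga \cite{CN}, and Julin and La Manna \cite{JL2}. The same holds for $C^{1,1}$ graphs over a sphere with sufficiently small $C^1$-norm \cite{CN}. General sets are expected to form singularities, as they do without the constraint \cite{CSV1}.

The unconstrained flow can be continued past its singularities by the level set method, see Imbert \cite{Imb} and Chambolle, Morini and Ponsiglione \cite{CMP}. A corresponding construction for \eqref{flow} has been missing, as pointed out in \cite{JL2}. The closest work is by De Gennaro, Kubin and Kubin \cite{DKK}. They study a minimizing movements scheme and its limit points, but do not obtain a motion law for these limits.

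There are two obstacles. First, \eqref{flow} has no comparison principle. Second, the energy does not control the area of the interface. For the local flow, Mugnai, Seis and Spadaro \cite{MSS} and Laux and Swartz \cite{LS} bound $\lambda$ in $L^2$ by testing the equation with a vector field. This rests on estimating $\int|V|$ by the dissipation $\int V^2$ and the area, and so does compactness in time. Neither argument carries over to \eqref{flow}.

In this paper we solve the existence problem for all $s\in(0,1)$ and $d\ge2$, see Theorem \ref{thm1}. Theorem \ref{thm2} shows that every weak solution agrees with the smooth one as long as the latter exists. Theorem \ref{thm3} gives exponential convergence to a ball when only the isoperimetric deficit is assumed to be small. We do not address uniqueness after a singularity or the long-time behavior for large deficit.

\medskip

Our solutions are generated by thresholding. This method is due to Merriman, Bence and Osher \cite{MBO}. Caffarelli and Souganidis \cite{CS} showed that heavy-tailed kernels lead to fractional mean-curvature flow, and Chambolle, Novaga and Ruffini \cite{CNR} included a prescribed forcing. Ruuth and Wetton \cite{RW} proposed to conserve the volume by adjusting the threshold. Our energy estimate uses the minimizing movements interpretation of Esedo\u{g}lu and Otto \cite{EO}, in the form of \cite{LS} where the threshold acts as a Lagrange multiplier. We truncate the multiplier at a level $L$, which amounts to the volume penalization of \cite{MSS}, and eventually let $L\to\infty$.

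The motion law will only involve the primitive $\Lambda$ of $\lambda$. This is possible because a spatially constant forcing moves a set through its parallel sets. The idea is familiar from stochastic flows \cite{DLN}. It was applied to local volume-preserving flows of sets with a reflection property by Kim and Kwon \cite{KK} and by Kim, Kwon and Po\v{z}\'ar \cite{KKP}.

We estimate $\Lambda$ as follows. Start the unconstrained flow at a time at which $\Lambda$ is minimal. Afterwards the constrained flow contains a neighborhood of the unconstrained one, and the width of this neighborhood is the increment of $\Lambda$. By the Brunn--Minkowski inequality, the increment is therefore bounded by the volume which the unconstrained flow loses. We bound this loss by an induction on scales which uses only the fractional perimeter. It is driven by a nonlocal effect: a ball contained in a phase expands rapidly if the other phase has small density nearby. Related effects are used in \cite{Sil,Cam,KT}.

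\section{Global weak solutions}\label{sec1}

We first state the algorithm and the notion of solution. The main result is Theorem \ref{thm1}, whose proof occupies the rest of the section. By scaling we assume throughout that $|E_0|=|B_1|$.

\subsection{Algorithm and notation}

For a time step $h>0$ let
\[
 K_h(z):=(\eps^2+|z|^2)^{-\frac{d+s}2},\qquad m_h:=\int K_h\,dz,
\]
where $\eps$ is determined by
\begin{equation}\label{norm}
 2h\int_{\R^{d-1}}K_h(z',0)\,dz'=1 .
\end{equation}
Thus $h$ is a constant multiple of $\eps^{1+s}$ and $m_h$ is a constant multiple of $\eps^{-s}$. For measurable $A\subset\R^d$ we set
\[
 H_h[A]:=K_h*(1-2\chi_A),\qquad \T_\lambda A:=\{H_h[A]<\lambda\},
\]
and $P_h(A):=\int_A\int_{A^c}K_h(x-y)\,dy\,dx\le P(A)$. The set $\T_\lambda A$ increases with $A$ and with $\lambda$. By \eqref{norm},
\begin{equation}\label{lip}
 |\nabla H_h[A]|\le\int|\partial_1K_h|\,dz=\frac1h .
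\end{equation}

\begin{algo}\label{algo}
Fix $h>0$ and $0<L<m_h$, and let $E^0:=E_0$. The set $E^{n+1}$ is computed from $E^n$ as follows.
\begin{enumerate}
\item Compute $\phi:=H_h[E^n]$.
\item Choose $\lambda_n\in[-L,L]$ with $|\{\phi<\lambda_n\}|=|B_1|$. If all these volumes are too small, take $\lambda_n=L$. If all are too large, take $\lambda_n=-L$.
\item Set $E^{n+1}:=\{\phi<\lambda_n\}$.
\end{enumerate}
\end{algo}

If $E^n$ is bounded, then $\phi$ is real analytic and tends to $m_h$ at infinity. Hence $|\{\phi<\lambda\}|$ is continuous in $\lambda\in[-L,L]$, the second step is well defined, and $E^{n+1}$ is bounded.

\begin{notn}
We call the multiples of $h$ \emph{grid times}. We write $E(t):=E^n$ for $t\in[nh,(n+1)h)$, and $\Lambda^h$ for the continuous function with $\Lambda^h(0)=0$ and slope $\lambda_n$ on this interval. The two \emph{phases} are $A^+(t):=E(t)$ and $A^-(t):=E(t)^c$. They satisfy
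\begin{equation}\label{super}
 A^\pm((n+1)h)\supset\T_{\pm\lambda_n}A^\pm(nh).
\end{equation}
Balls are open, and $\sd_F$ is the signed distance to $\partial F$, negative in $F$. An open set $F$ satisfies the \emph{$a$-ball condition} if every boundary point is touched by a ball of radius $a$ in $F$ and by one in $F^c$. We denote its outer normal by $\nu$. The fractional curvature of $B_r$ is $c_0r^{-s}$, and
\[
 \beta:=\frac s{1+s}.
\]
The symbols $\lesssim$ and $\sim$ hide constants which depend only on $d$ and $s$.
\end{notn}

The following definitions are a variant of the geometric formulation of viscosity solutions by Barles and Souganidis \cite{BS}.

\begin{defn}[Test families]
Let $\Lambda$ be continuous. A family of open sets $(F_t)_{t\in[t_0,t_1]}$ is a \emph{$\Lambda$-test family} if the boundaries $\partial F_t$ are uniformly bounded, the sets satisfy a uniform ball condition, and
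\[
 g(x,t):=\sd_{F_t}(x)+\Lambda(t)
\]
is continuous, and of class $C^1$ near $\{(x,t):x\in\partial F_t\}$. Its \emph{reduced velocity} is $W:=-\partial_tg$.
\end{defn}

If $\Lambda$ is differentiable, then $W=V-\Lambda'$, so that the motion law in \eqref{flow} reads $W=-H$.

\begin{defn}[Weak solution]\label{weak}
A \emph{weak solution} of \eqref{flow} with open initial set $E_0$ consists of measurable sets $(E_t)_{t\ge0}$, a continuous function $\Lambda$ with $\Lambda(0)=0$, and two relatively open sets $U^\pm\subset\R^d\times[0,\infty)$ with time slices $U_t^\pm$. Writing $A_t^+=E_t$ and $A_t^-=E_t^c$, we require the following.
\begin{enumerate}
\item[(i)] The map $t\mapsto\chi_{E_t}$ is continuous from $[0,\infty)$ to $L^1$, it starts at $\chi_{E_0}$, and $|E_t|=|E_0|$ for all $t$.
\item[(ii)] $U^\pm_t\subset A^\pm_t$ for all $t$, and $U_0^+\supset E_0$, $U_0^-\supset\R^d\setminus\overline{E_0}$. The interface $\Gamma_t:=\R^d\setminus(U_t^+\cup U_t^-)$ is bounded locally uniformly in $t$, and $|\Gamma_t|=0$ for a.e.\ $t$.
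\item[(iii)] Let $(F_t)_{t\in[t_0,t_1]}$ be a $(\pm\Lambda)$-test family such that
\begin{equation}\label{barrier}
 W(x,t)<-H(x,F_t)+2\int_{A_t^\pm\setminus F_t}K(x-y)\,dy
\end{equation}
for all $t\in[t_0,t_1]$ and $x\in\partial F_t$. If $\overline{F_{t_0}}\subset U^\pm_{t_0}$, then $F_t\subset U_t^\pm$ for all $t\in[t_0,t_1]$.
\end{enumerate}
\end{defn}

\begin{rem}
The right-hand side of \eqref{barrier} is $-H(x,F_t\cup A_t^\pm)$ and may be $+\infty$. If $F_t$ touches the phase from inside at $x$, it is minus the curvature of the phase itself. Thus the two signs in (iii) express $V\ge\Lambda'-H$ and $V\le\Lambda'-H$.
\end{rem}

\subsection{Minimizing movements interpretation}

The next lemma is the observation of \cite{EO,LS} for our kernel.

\begin{lem}[Minimizing movements]\label{MM}
Let $A$ or $A^c$ be bounded and let $|\lambda|<m_h$. Among all $A'$ with $|A'\triangle A|<\infty$, the set $\T_\lambda A$ minimizes
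\[
 P_h(A')+\int w\,K_h*w\,dx-\lambda\int w\,dx,\qquad w:=\chi_{A'}-\chi_A .
\]
In particular,
\begin{equation}\label{onestep}
 P_h(\T_\lambda A)\le P_h(A)+\lambda\int(\chi_{\T_\lambda A}-\chi_A)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $P_h$ is quadratic, the functional equals $P_h(A)+\int w\,(H_h[A]-\lambda)\,dx$, and $\T_\lambda A$ minimizes the integrand pointwise. The kernel $K_h$ is a positive mixture of Gaussians, so $\int w\,K_h*w\,dx\ge0$. Comparison with $A'=A$ gives \eqref{onestep}.
\end{proof}

\begin{cor}[Energy estimate]
For all $n$,
\begin{equation}\label{energy}
 P_h(E^n)+L\,\big||E^n|-|B_1|\big|\le P(E_0).
\end{equation}
\end{cor}

\begin{proof}
Let $v_n:=|E^n|-|B_1|$. By the choice of the threshold, $\lambda_nv_{n+1}=-L|v_{n+1}|$. Hence $\lambda_n(v_{n+1}-v_n)\le L|v_n|-L|v_{n+1}|$, and we sum \eqref{onestep}.
\end{proof}

The function $\omega(z):=|A\triangle(A+z)|$ is subadditive and $P_h(A)=\frac12\int K_h\,\omega\,dz$. Averaging $\omega(z)\le\omega(y)+\omega(z-y)$ over $y\in B_r$ gives
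\begin{equation}\label{transl}
 |A\triangle(A+z)|\lesssim r^sP_h(A)\qquad\text{for }|z|\le r,\quad r\ge\eps .
\end{equation}
Integrating over $z\in B_{4r}$ and using Chebyshev's inequality, we get for $\theta>0$ and $r\ge\eps$
\begin{equation}\label{cheb}
 \big|\{x\in A:|B_{4r}(x)\setminus A|>\theta r^d\}\big|\lesssim\theta^{-1}r^sP_h(A).
\end{equation}

\subsection{Main result}

\begin{thm}\label{thm1}
Let $d\ge2$ and $s\in(0,1)$. There is a positive function $h_0(L)$ with the following property. Let $E_0\subset B_{R_0}$ be open with $|E_0|=|B_1|$ and $P(E_0)<\infty$. Let $L_j\to\infty$ and $h_j\le h_0(L_j)$, and denote the output of Algorithm \ref{algo} by $E_j(t)$ and $\Lambda_j$.

Then along a subsequence $\chi_{E_j(t)}\to\chi_{E_t}$ in $L^1$ and $\Lambda_j(t)\to\Lambda(t)$, locally uniformly in $t\ge0$, and the limit is a weak solution of \eqref{flow}. For all $t$ we have $P(E_t)\le P(E_0)$ and $\{|x|>2R_0+2\}\subset U_t^-$. Moreover,
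\begin{align}
 |\Lambda(t')-\Lambda(t)|&\le C\,|t'-t|^{\frac s{1+s}}&&\text{for }|t'-t|\le1,\label{HL}\\
 |E_{t'}\triangle E_t|&\le C\,|t'-t|^{\frac{s^2}{1+s}}&&\text{for }t,t'\ge1,\label{HE}
\end{align}
where $C$ depends only on $d$, $s$ and an upper bound for $P(E_0)$.
\end{thm}

\begin{proof}
Proposition \ref{compact} gives the convergence, property (i) of Definition \ref{weak} and the two H\"older estimates. The bound on the energy follows from \eqref{energy} and Fatou's lemma, and the confinement from Lemma \ref{tight}. The sets $U^\pm$ are constructed in Section \ref{sec:conv}. There we verify (iii) in Proposition \ref{law} and complete the proof of (ii) in Proposition \ref{thin}.
\end{proof}

\subsection{Comparison and clearing-out}

We start with a uniform version of the consistency of the scheme, cf.\ \cite{CS,CNR}.

\begin{lem}[Consistency]\label{cons}
Let $a,\ell,\gamma>0$. If $h$ is small enough, every $F$ with the $a$-ball condition satisfies
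\begin{align}
 \big|H_h[F](x+\delta\nu(x))-H(x,F)-\tfrac\delta h\big|&\le\gamma&&\text{for }x\in\partial F,\ |\delta|\le\ell h,\label{cons1}\\
 H_h[F](y)&\le c_0a^{-s}-\ell+\gamma&&\text{if }\sd_F(y)\le-\ell h.\label{cons2}
\end{align}
\end{lem}

\begin{proof}
Let $x=0$ and let $\Pi$ be the tangent half space of $F$. Since $h/\eps\to0$, \eqref{norm} gives $H_h[\Pi](\delta\nu)=\delta/h+o(1)$. Furthermore,
\[
 (H_h[F]-H_h[\Pi])(\delta\nu)=2\int(\chi_\Pi-\chi_F)K_h(\cdot-\delta\nu),\qquad H(0,F)=2\int(\chi_\Pi-\chi_F)K .
\]
Both integrands vanish a.e.\ in the two tangent balls, and $K$ is integrable outside these balls. For $|\delta|\le\eps$ we have $K_h(\cdot-\delta\nu)\lesssim K$. By dominated convergence, the integral of $|K_h(\cdot-\delta\nu)-K|$ outside the two balls tends to zero. This proves \eqref{cons1}.

In \eqref{cons2}, the point $y$ lies at depth at least $\ell h$ in a ball $B\subset F$ of radius $a$. Since $H_h[F]\le H_h[B]$ and $H_h[B]$ is radially increasing, the claim follows from \eqref{cons1} for $B$.
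\end{proof}

The next lemma says that a difference of thresholds acts like a dilation, up to an error $o(h)$. The sets need no regularity.

\begin{lem}[Distance between two evolutions]\label{dist}
Let $a_0,L,\gamma>0$. If $h$ is small enough, then for all $a\ge a_0$, all $|\lambda|,|\mu|\le L$ and all measurable $F,A$,
\[
 F+B_a\subset A\quad\Longrightarrow\quad\T_\mu F+B_{a+h(\lambda-\mu-\gamma)}\subset\T_\lambda A .
\]
\end{lem}

\begin{proof}
Let $x\in\T_\mu F$ and $y\notin\T_\lambda A$. We may assume $x=0$ and $y=(a+\delta)e_d$ with $\delta\ge-a$. Since $\lambda-\mu<H_h[A](y)-H_h[F](0)$, it suffices to show
\begin{equation}\label{goal}
 H_h[A](y)-H_h[F](0)\le\tfrac\delta h+\gamma .
\end{equation}
We have $H_h[A](\cdot+z)\le H_h[F]$ for $|z|\le a$. For $\delta\ge0$, \eqref{goal} therefore follows from \eqref{lip}. From now on let $\delta<0$.

\step{Step 1: $F$ nearly fills a half space at scale $\eps$.}
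By \eqref{cons2} there is $\ell=\ell(a_0,L)$ such that $H_h[B]<-L$ at depth at least $\ell h$ in any ball $B$ of radius at least $a_0/2$. As $A$ contains the ball of radius $a$ around each point of $F$ and $H_h[A](y)\ge-L$, the set $F$ does not meet $B:=B_{a-\ell h}(y)$. Hence $-H_h[B](0)\le H_h[F](0)<L$, so the origin does not lie at depth $\ell h$ or more in $B$. It follows that $|\delta|<2\ell h$ and that the origin is within distance $\ell h$ of $\partial B$. By \eqref{cons1},
\begin{equation}\label{fill}
 2\int_{B^c\setminus F}K_h\,dz=H_h[F](0)+H_h[B](0)\le C(a_0,L).
\end{equation}

\step{Step 2: Proof of \eqref{goal}.}
Fix $R>2$ and consider the vertical lines $\{z'\}\times\R$ with $|z'|<R\eps$. For small $h$, on each of them the segment $\frac\eps R\le z_d\le\eps$ lies in $B$, and the segment $-\frac\eps R<z_d<-\frac\eps{2R}$ lies in $B^c$. By \eqref{fill}, the second segment meets $F$ unless $z'$ belongs to a set of measure at most $C_R\,\eps^{d-1+s}$.

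If it does meet $F$, then $b:=\sup\{z_d<\eps:(z',z_d)\in F\}$ satisfies $|b|\le\eps/R$. Since $A-y\supset F+[0,|\delta|)\,e_d$, the segment $b<z_d<b+|\delta|$ lies in $(A-y)\setminus F$. Therefore
\begin{align*}
 H_h[F](0)-H_h[A](y)&=2\int_{(A-y)\setminus F}K_h\,dz\\
 &\ge2|\delta|\Big(\int_{|z'|<R\eps}K_h\big(z',\tfrac{2\eps}R\big)\,dz'-C_R\,\eps^{-1}\Big).
\end{align*}
By \eqref{norm} and $|\delta|<2\ell h$, the right-hand side is at least $|\delta|/h-\gamma$ if we first choose $R$ large and then $h$ small.
\end{proof}

\begin{lem}[Shrinking and growing balls]\label{balls}
There are $c_1,\ell_0,\theta>0$, depending only on $d$ and $s$, such that the following holds. Let $r\ge\ell_0\eps$, $\lambda\ge-r^{-s}$, $\rho\in[\frac r2,3r]$ and $B_\rho(x)\subset A$. Then
\[
 B_{\rho-c_1hr^{-s}}(x)\subset\T_\lambda A .
\]
If in addition $|B_{4r}(x)\setminus A|\le\theta r^d$, then $B_{\rho+12c_1hr^{-s}}(x)\subset\T_\lambda A$.
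\end{lem}

\begin{proof}
By scaling let $x=0$ and $r=1$, so that $h$ is small when $\ell_0$ is large. The first claim follows from \eqref{cons2} with $c_1:=2c_0+3$. For the second let $-c_1h\le|y|-\rho\le12c_1h$. By \eqref{cons1}, for any $Q>0$,
\begin{align*}
 H_h[A](y)&\le13c_1-2\int_{A\setminus B_\rho}K_h(y-z)\,dz\\
 &\le13c_1-2\int_{B_4\setminus B_\rho}\min\{K_h(y-z),Q\}\,dz+2Q\theta .
\end{align*}
As $h\to0$, the last integral is at least $\frac12\int_{B_1}\min\{K,Q\}-o(1)$. Since $K$ is not integrable at the origin, we obtain $H_h[A](y)<-1$ by choosing first $Q$ large and then $\theta$ and $h$ small.
\end{proof}

We now show that most points of a phase become centers of balls inside the phase, with radii growing at the natural rate.

\begin{prop}[Clearing-out]\label{clear}
There is $c_*=c_*(d,s)\in(0,1]$ with the following property. Let $\tau\ge h$ and $\mu\ge0$ satisfy $\mu\tau^\beta\le c_*$. Suppose that $A^{n+1}\supset\T_{-\mu}A^n$ for all $n$, and let $M:=\max_{nh\le\tau}P_h(A^n)$. Then there is a measurable $G\subset A^0$ with
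\[
 |A^0\setminus G|\lesssim M\tau^\beta\qquad\text{and}\qquad G+B_{c_*(nh)^{1/(1+s)}}\subset A^n\quad\text{for }0<nh\le\tau .
\]
If $A^{n+1}=\T_{-\mu}A^n$ and $A^0$ or its complement is bounded, then $M\le2P_h(A^0)$.
\end{prop}

\begin{proof}
Set
\[
 r_k:=2^k\ell_0\eps,\qquad N_k:=\Big\lfloor\frac{r_k^{1+s}}{2c_1h}\Big\rfloor,\qquad n_0:=1,\quad n_{k+1}:=n_k+N_k .
\]
Enlarging $\ell_0$, we may assume that $N_0\ge1$, $r_0^{-s}\le m_h/4$ and $\int_{|z|>3r_0}K_h\le m_h/8$. Note that $n_kh\sim r_k^{1+s}$. Let $\bar k$ be the largest index with $n_{\bar k}h\le\tau$. If $c_*$ is small, then $\mu\le r_k^{-s}$ for all $k\le\bar k$. We construct sets $A^0\supset G_0\supset\dots\supset G_{\bar k}$ with
\begin{equation}\label{ind}
 G_k+B_{r_k}\subset A^{n_k}.
\end{equation}

\step{Step 1: The first scale.}
Let $G_0$ be the set of $x\in A^0$ with $|B_{4r_0}(x)\setminus A^0|\le\eps^{d+s}m_h/8$. By \eqref{cheb}, $|A^0\setminus G_0|\lesssim Mr_0^s$. For $x\in G_0$ we have $K_h*(1-\chi_{A^0})\le m_h/4$ on $B_{r_0}(x)$. Hence $H_h[A^0]\le-m_h/2<-\mu$ there, which is \eqref{ind} for $k=0$.

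\step{Step 2: Doubling the radius.}
Let $k\le\bar k$, $r=r_k$ and $x\in G_k$. Since $N_kc_1hr^{-s}\le r/2$, the first part of Lemma \ref{balls} gives
\begin{equation}\label{survive}
 B_{r/2}(x)\subset A^n\qquad\text{for }n_k\le n\le n_{k+1}.
\end{equation}
Now let $k<\bar k$. Call a step $n\in[n_k,n_{k+1})$ \emph{bad} for $x$ if $|B_{4r}(x)\setminus A^n|>\theta r^d$. Because $x\in A^n$ by \eqref{survive}, estimate \eqref{cheb} shows that each step is bad only on a subset of $G_k$ of measure $\lesssim Mr^s$. Let $G_{k+1}$ consist of those $x\in G_k$ for which at most half of the steps are bad. Averaging over $n$ yields $|G_k\setminus G_{k+1}|\lesssim Mr^s$.

For $x\in G_{k+1}$ we follow a ball around $x$, starting with radius $r$. In a bad step we decrease the radius by $c_1hr^{-s}$. In any other step we increase it by $12c_1hr^{-s}$, but not beyond $3r$. By Lemma \ref{balls} the ball stays in $A^n$. The decreases add up to at most $r/2$. Unless the radius reaches $3r$, the increases add up to at least $6c_1hr^{-s}N_k\ge3r/2$. In both cases the final radius is at least $2r$, which is \eqref{ind} for $k+1$.

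\step{Step 3: Conclusion.}
For $G:=G_{\bar k}$ we have $|A^0\setminus G|\lesssim M\sum_{k\le\bar k}r_k^s\lesssim M\tau^\beta$, and \eqref{survive} gives the inclusions if $c_*$ is small. In the situation of the last claim $M$ is finite, and \eqref{onestep} gives, for $nh\le\tau$,
\[
 P_h(A^n)\le P_h(A^0)+\mu|A^0\setminus A^n|\le P_h(A^0)+Cc_*M .
\]
We choose $c_*$ so small that $Cc_*\le\frac12$.
\end{proof}

\subsection{H\"older estimate for the Lagrange multipliers}

For the rest of Section \ref{sec1}, constants may also depend on an upper bound for $P(E_0)$, and $L$ is large in terms of these constants. In particular $\frac12|B_1|\le|E^n|\le2|B_1|$. We choose $h_0(L)$ such that for $h\le h_0(L)$ we have $L<m_h$ and $h\le L^{-3}$, and Lemma \ref{cons} holds with
\begin{equation}\label{param}
 a=\gamma=1/L,\qquad\ell=L^2 .
\end{equation}
The next proof imposes one more restriction on $h_0(L)$, which does not depend on $E_0$.

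\begin{prop}[Comparison with a constant threshold]\label{restart}
Let $h\le h_0(L)$ and fix a sign. Let $t_0\ge L^{-2}$ and $t_1\in(t_0,t_0+1]$ be grid times, and let $0\le\mu\le L$ satisfy $\mu(t_1-t_0)^\beta\le c_*$. Assume that
\[
 \rho(t):=\pm\big(\Lambda^h(t)-\Lambda^h(t_0)\big)+\mu(t-t_0)\ge0\qquad\text{on }[t_0,t_1].
\]
Then there is $G\subset A^\pm(t_0)$ such that for all grid times $t\in[t_0,t_1]$
\[
 |A^\pm(t)\setminus G|\lesssim(t_1-t_0)^\beta+\tfrac1L\qquad\text{and}\qquad G+B_{\rho(t)+c_*(t-t_0)^{1/(1+s)}}\subset A^\pm(t).
\]
\end{prop}

\begin{proof}
We write $A=A^\pm$.

\step{Step 1: A set of bounded energy strictly inside $A(t_0)$.}
Let $\sigma$ be the largest grid time with $L\sigma^\beta\le c_*$, and let $r:=c_*\sigma^{1/(1+s)}$. Then $\sigma\le L^{-2}\le t_0$, and $r^s\sim1/L$ for small $h$. By \eqref{super} and \eqref{energy}, Proposition \ref{clear} applies to both phases on $[t_0-\sigma,t_0]$, with $L$ in place of $\mu$. For the phase $A$ it yields a set $G'$ with $G'+B_r\subset A(t_0)$ and $|A(t_0-\sigma)\setminus G'|\lesssim r^s$. For the other phase it yields $|A(t_0)\setminus A(t_0-\sigma)|\lesssim r^s$. Thus
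\[
 |A(t_0)\setminus G'|\lesssim r^s .
\]
By the coarea formula for the distance to $G'$, there is $r'\in(0,\frac r2)$ such that $F:=G'+B_{r'}$ has classical perimeter $\lesssim r^{s-1}$. The set $F$ or its complement is bounded, and $F+B_{r/2}\subset A(t_0)$. We use the two bounds
\[
 |F\triangle(F+z)|\lesssim r^{s-1}|z|,\qquad|F\triangle(F+z)|\le|A(t_0)\triangle(A(t_0)+z)|+Cr^s
\]
for $|z|\le r$ and $|z|>r$, respectively. Integration against $K_h\le K$ gives $P_h(F)\lesssim1$.

\step{Step 2: Comparison.}
Let $F(t_0+nh):=\T_{-\mu}^nF$. We take $h_0(L)$ so small that Lemma \ref{dist} holds with $a_0=\gamma=r/4$. By induction over the grid times in $[t_0,t_1]$,
\[
 F(t)+B_{a(t)}\subset A(t),\qquad a(t):=\tfrac r2+\rho(t)-\tfrac r4(t-t_0).
\]
The lemma applies in every step because $a(t)\ge\rho(t)+r/4\ge r/4$.

Let $G\subset F$ be the set which Proposition \ref{clear} provides for the evolution $F(t)$. It satisfies the asserted inclusions, and $|A(t_0)\setminus G|\lesssim(t_1-t_0)^\beta+1/L$. Finally, $G\subset A(t)$, so by \eqref{energy} the measures of $A(t)\setminus G$ and $A(t_0)\setminus G$ differ by at most $C/L$.
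\end{proof}

\begin{prop}[H\"older estimate]\label{holder}
For $h\le h_0(L)$ and $0\le t\le t'\le t+1$,
\[
 |\Lambda^h(t')-\Lambda^h(t)|\lesssim(t'-t)^\beta+\tfrac1L .
\]
\end{prop}

\begin{proof}
Since $\Lambda^h$ is $L$-Lipschitz, we may assume that $t$ and $t'$ are grid times with $t\ge L^{-2}$. By subdividing, we may assume that $\vartheta:=(t'-t)^\beta+1/L$ is small. Choose the sign such that $\pm(\Lambda^h(t')-\Lambda^h(t))>0$, and let $t_0<t'$ be a grid time which minimizes $\pm\Lambda^h$ on $[t,t']$. Proposition \ref{restart} with $\mu=0$ and $t_1=t'$ gives $G$ and $\rho\ge|\Lambda^h(t')-\Lambda^h(t)|$ with
\[
 G+B_\rho\subset A^\pm(t'),\qquad|A^\pm(t')\setminus G|\lesssim\vartheta .
\]
For the upper sign, the Brunn--Minkowski inequality yields
\[
 \rho\,|B_1|^{1/d}\le|E(t')|^{1/d}-|G|^{1/d}\lesssim\vartheta .
\]
For the lower sign we have $E(t')+B_\rho\subset G^c$, and hence
\[
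 \rho\,|B_1|^{1/d}\le|G^c|^{1/d}-|E(t')|^{1/d}\lesssim\vartheta .\qedhere
\]
\end{proof}

\subsection{Compactness}

Confinement follows from Aleksandrov reflection, as for local flows \cite{CG,KK}.

\begin{lem}[Tightness]\label{tight}
$E^n\subset B_{2R_0+2}$ for all $n$.
\end{lem}

\begin{proof}
Let $\Pi\supset B_{R_0}$ be a half space and let $x^*$ be the reflection of $x$ in $\partial\Pi$. The property
\[
 \chi_{E^n}(x^*)\ge\chi_{E^n}(x)\quad\text{for all }x\notin\Pi
\]
holds for $n=0$. It is preserved by the scheme, since for $x\notin\Pi$
\begin{multline*}
 H_h[E^n](x)-H_h[E^n](x^*)\\
 =2\int_{\Pi^c}\big(\chi_{E^n}(y^*)-\chi_{E^n}(y)\big)\big(K_h(x-y)-K_h(x-y^*)\big)\,dy\ge0 .
\end{multline*}
If $x\in E^n$ and $|y|<|x|-2R_0$, the hyperplane bisecting $x$ and $y$ has distance $\frac{|x|^2-|y|^2}{2|x-y|}>R_0$ from the origin. Hence $y\in E^n$. The claim follows from $|E^n|\le2|B_1|$.
\end{proof}

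\begin{prop}[Compactness]\label{compact}
Along a subsequence, $\Lambda_j$ and $E_j(t)$ converge as stated in Theorem \ref{thm1}. The limit satisfies \eqref{HL}, \eqref{HE} and property (i) of Definition \ref{weak}.
\end{prop}

\begin{proof}
The claims on $\Lambda_j$ follow from Proposition \ref{holder} and the Arzel\`a--Ascoli argument.

\step{Step 1: Balls persist.}
For each $r>0$ there is $\tau(r)>0$ such that for large $j$ and all $t\ge0$
\begin{equation}\label{persist}
 B_r(x)\subset A_j^\pm(t)\quad\Longrightarrow\quad B_{r/2}(x)\subset A_j^\pm(t')\ \text{ for }t\le t'\le t+\tau(r).
\end{equation}
Indeed, by Lemma \ref{cons} with \eqref{param}, if the phase contains a ball of radius $\rho\ge r/2$, then one step later it contains the concentric ball of radius $\rho\pm h\lambda_n-h\big(c_0(r/2)^{-s}+1\big)$. We sum these increments and use Proposition \ref{holder}.

Since $E_0$ is open, \eqref{persist} shows that every compact $Q\subset E_0$ lies in $E_j(t)$ for small $t$ and large $j$. By \eqref{energy}, we then have
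\begin{equation}\label{initial}
 |E_j(t)\triangle E_0|\le2|E_0\setminus Q|+C/L_j .
\end{equation}

\step{Step 2: Positive times.}
Let $t<t'$ be grid times and $\vartheta:=(t'-t)^\beta+1/L$. We claim that, for a suitable constant $C$,
\begin{equation}\label{modulus}
 |E(t)\triangle E(t')|\lesssim\vartheta^s\qquad\text{if }\vartheta\le1/C\text{ and }t\ge C\vartheta^{1+s}.
\end{equation}
By Proposition \ref{holder}, the oscillation of $\Lambda^h$ on $[t,t']$ is at most $C_1\vartheta$. Let $\tau$ be the first grid time above $C_2\vartheta^{1+s}$, and let $J:=[t-\tau,t']$. For large $C_2$ we have $t'-t\le\tau$, and $\bar\mu:=2C_1\vartheta/\tau$ satisfies $\bar\mu(2\tau)^\beta\le c_*$ and $\bar\mu\le L$. For large $C$ we also have $2\tau\le1$ and $t-\tau\ge L^{-2}$.

We claim that for some sign and some $\mu\in\{0,\bar\mu\}$, the function $\pm\Lambda^h+\mu\,\mathrm{id}$ attains its minimum over $J$ at a grid time $t_0\le t$. If this fails for $\mu=0$ and both signs, then both extrema of $\Lambda^h$ on $J$ are attained in $[t,t']$. The oscillation on $J$ is then at most $C_1\vartheta$, so $\Lambda^h+\bar\mu\,\mathrm{id}$ is smaller at $t-\tau$ than anywhere in $[t,t']$. This proves the claim.

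Proposition \ref{restart} on $[t_0,t']$ now gives a set $G\subset A^\pm(t)\cap A^\pm(t')$ which exhausts both sets up to measure $C(\tau^\beta+1/L)\lesssim\vartheta^s$. This is \eqref{modulus}.

\step{Step 3: Conclusion.}
For each $t$, the sequence $\chi_{E_j(t)}$ is precompact in $L^1$ by \eqref{energy}, \eqref{transl} and Lemma \ref{tight}. By \eqref{initial} and \eqref{modulus} it is asymptotically equicontinuous in $t\in[0,\infty)$. Hence a subsequence converges locally uniformly in time to a continuous limit. The volume constraint follows from \eqref{energy}, and \eqref{HE} follows from \eqref{modulus}.
\end{proof}

\subsection{Convergence}\label{sec:conv}

Consider the space-time sets $Z_j^\pm:=\{(x,t):x\in A_j^\pm(t)\}\subset\R^d\times[0,\infty)$. Let $d_j^\pm$ be the distance to the complement of $Z_j^\pm$ in $\R^d\times[0,\infty)$, truncated at $1$. Along a further subsequence, $d_j^\pm\to d^\pm$ locally uniformly. We define
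\[
 U^\pm:=\{d^\pm>0\}.
\]
These sets have two properties:
\begin{enumerate}
\item[(a)] Every compact subset of $U^\pm$ lies in $Z_j^\pm$ for all large $j$.
\item[(b)] A relatively open set which lies in $Z_j^\pm$ for infinitely many $j$ lies in $U^\pm$.
\end{enumerate}
By (a), $U^+$ and $U^-$ are disjoint, and $U_t^\pm\subset A_t^\pm$ after changing each $E_t$ on a null set. By (b), \eqref{persist} gives the initial inclusions in Definition \ref{weak} (ii), and Lemma \ref{tight} gives $\{|x|>2R_0+2\}\subset U_t^-$.

\begin{prop}[Motion law]\label{law}
Property (iii) of Definition \ref{weak} holds.
\end{prop}

\begin{proof}
The argument only uses \eqref{super}, so we treat the upper sign and omit it. Let $(F_t)$ be as in (iii) and set
\[
 F^j_t:=\{\sd_{F_t}<\Lambda_j(t)-\Lambda(t)\}.
\]
For large $j$ these sets satisfy a uniform ball condition, and $\sd_{F^j_t}=g(\cdot,t)-\Lambda_j(t)$ near their boundary. By (a) and Lemma \ref{tight}, $F^j_t\subset A_j(t)$ at the first grid time $t\ge t_0$. We claim that, for large $j$, this inclusion holds at all grid times in $[t_0,t_1]$. The proposition then follows from \eqref{persist} and (b).

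Suppose the claim fails. Then along a subsequence there are grid times $t_j$ and points $y_j$ with
\[
 F^j_{t_j}\subset A_j(t_j),\qquad y_j\in F^j_{t_j+h_j}\setminus A_j(t_j+h_j).
\]
Let $\bar\lambda_j$ be the threshold used in this step and let $\delta_j:=\sd_{F^j_{t_j}}(y_j)$. Then
\begin{equation}\label{contra}
 \bar\lambda_j\le H_{h_j}[A_j(t_j)](y_j)=H_{h_j}[F^j_{t_j}](y_j)-2\int_{A_j(t_j)\setminus F^j_{t_j}}K_{h_j}(y_j-y)\,dy .
\end{equation}
Since $\bar\lambda_j\ge-L_j$, estimate \eqref{cons2} with \eqref{param} implies $\delta_j>-L_j^2h_j$. Hence we may assume $(y_j,t_j)\to(x,t)$ with $x\in\partial F_t$. From $g(y_j,t_j+h_j)<\Lambda_j(t_j)+h_j\bar\lambda_j$ we obtain
\[
 \delta_j/h_j\le\bar\lambda_j+W(x,t)+o(1).
\]
In particular $|\delta_j|\le L_j^2h_j$, so we can insert \eqref{cons1} into \eqref{contra}. The threshold $\bar\lambda_j$ cancels. With $x_j$ the projection of $y_j$ onto $\partial F^j_{t_j}$, we are left with
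\[
 2\int_{A_j(t_j)\setminus F^j_{t_j}}K_{h_j}(y_j-y)\,dy\le W(x,t)+H(x_j,F^j_{t_j})+o(1).
\]
By the representation of $H$ in the proof of Lemma \ref{cons} and dominated convergence, $H(x_j,F^j_{t_j})\to H(x,F_t)$. On the left we apply Fatou's lemma, using $|A_j(t_j)\triangle A_t|\to0$. The resulting inequality contradicts \eqref{barrier}.
\end{proof}

The second statement of the next proposition will be used in Section \ref{sec3}.

\begin{prop}[Size of the interface]\label{thin}
We have $|\Gamma_t|=0$ for a.e.\ $t$. Moreover, there is $r_*>0$, depending only on $d$, $s$ and an upper bound for $P(E_0)$, such that $U_t^+$ contains a ball of radius $r_*$ for some arbitrarily large times $t$.
\end{prop}

\begin{proof}
By the Denjoy--Young--Saks theorem \cite[Ch.\ IX]{Saks}, the set of times at which $\Lambda$ has left derivative $+\infty$ or $-\infty$ is a null set. Let $t>0$ lie outside this set and fix a sign. Then there is $\mu>0$ such that $f:=\pm\Lambda+\mu\,\mathrm{id}$ satisfies $f(t')<f(t)$ for some $t'<t$ arbitrarily close to $t$.

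Fix such a $t'$ close to $t$, and choose $\kappa\in(0,t-t')$ with $f>f(t')$ on $[t-\kappa,t+\kappa]$. For large $j$, the minimum of $\pm\Lambda_j+\mu\,\mathrm{id}$ over the grid times in $[t',t+\kappa]$ is attained before $t-\kappa$. Starting Proposition \ref{restart} there, we find sets $G_j$ and a radius $r>0$ independent of $j$ with
\[
 |A_j^\pm(t)\setminus G_j|\lesssim(t-t')^\beta+\tfrac1{L_j},\qquad(G_j+B_r)\times(t-\tfrac\kappa2,t+\tfrac\kappa2)\subset Z_j^\pm .
\]
By (b), every point which belongs to infinitely many $G_j$ lies in $U_t^\pm$. Fatou's lemma gives $|A_t^\pm\setminus U_t^\pm|\lesssim(t-t')^\beta$. Letting $t'\to t$ for both signs, we obtain $|\Gamma_t|=0$.

For the second statement let $t\ge1$. By Proposition \ref{holder} there is a constant $\mu$ such that $\Lambda_j+\mu\,\mathrm{id}$ attains its minimum over the grid times in $[t,t+2]$ at some $t_j\le t+1$. We apply Proposition \ref{restart} from $t_j$ on, for a fixed time $\tau$ which is so small that $\mu\tau^\beta\le c_*$ and $G\ne\emptyset$. It shows that $Z_j^+$ contains a cylinder of fixed radius and height within $B_{2R_0+2}\times[t,t+2]$. Along a subsequence the centers of these cylinders converge, and we use (b).
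\end{proof}

\section{Weak-strong uniqueness}\label{sec2}

Although \eqref{flow} has no comparison principle, the volume constraint identifies $\Lambda$ as long as a smooth solution exists.

\subsection{Main result}

\begin{thm}\label{thm2}
Let $(F_t)_{t\in[0,T]}$ be a smooth family of bounded open sets which solves \eqref{flow} with multiplier $\lambda$, and let $\Lambda^*(t):=\int_0^t\lambda$. Then every weak solution with $E_0=F_0$ satisfies
\[
 U_t^+=F_t,\qquad U_t^-=\R^d\setminus\overline{F_t},\qquad\Lambda(t)=\Lambda^*(t)\qquad\text{for all }t\in[0,T].
\]
\end{thm}

We say that a weak solution is \emph{$\delta$-close} to a set $F$ at time $t$ if
\[
 \{\sd_F\le-\delta\}\subset U_t^+\qquad\text{and}\qquad\{\sd_F\ge\delta\}\subset U_t^- .
\]

\begin{proof}[Proof of Theorem \ref{thm2}]
At time $0$ the solution is $\delta$-close to $F_0$ for every $\delta>0$. We apply Lemma \ref{stab} below finitely many times and let $\delta\to0$. This gives $\Lambda=\Lambda^*$, $U^+_t\supset F_t$ and $U^-_t\supset\R^d\setminus\overline{F_t}$. Equality holds because the sets $U_t^\pm$ are open and disjoint.
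\end{proof}

\subsection{Stability}

\begin{lem}[Stability]\label{stab}
Let $(F_t)$ be as in Theorem \ref{thm2}. There are $\delta_1,\tau_1>0$ such that the following holds. Suppose that a weak solution of the same volume is $\delta$-close to $F_{t_0}$ at time $t_0$, with $0<\delta\le\delta_1$. Then for $t_0\le t\le\min\{t_0+\tau_1,T\}$ it is $5\delta$-close to $F_t$, and
\[
 D(t):=(\Lambda-\Lambda^*)(t)-(\Lambda-\Lambda^*)(t_0)\quad\text{satisfies}\quad|D(t)|\le2\delta .
\]
\end{lem}

\begin{proof}
Write $F_t^b:=\{\sd_{F_t}<b\}$. For small $|b|$ and $x\in\partial F_t$,
\begin{equation}\label{parallel}
 |H(x+b\nu(x),F_t^b)-H(x,F_t)|\le C_F|b| .
\end{equation}
Indeed, the boundaries of the sets $F_t^b-b\nu(x)$ all pass through $x$. As $b$ varies, they move with normal velocity $1-\nu(x)\cdot\nu(y)\le C|x-y|^2$ at $y$, and $|x-y|^2K(x-y)$ is integrable over these hypersurfaces.

Let $\tau_1:=1/(6C_F)$. Let $t_1\le\min\{t_0+\tau_1,T\}$ be maximal such that $|D|\le3\delta$ on $[t_0,t_1]$, and set
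\[
 q(t):=\delta\Big(1+\frac{t-t_0}{\tau_1}\Big)\le2\delta,\qquad b^\pm:=D\pm q .
\]
Then $|b^\pm|\le5\delta$. The sets $F_t^{b^-(t)}$ form a $\Lambda$-test family, whose reduced velocity at $x+b^-\nu(x)$ is $-H(x,F_t)-6C_F\delta$. By \eqref{parallel} it satisfies \eqref{barrier}. In the same way, $\{\sd_{F_t}>b^+(t)\}$ is a $(-\Lambda)$-test family which satisfies \eqref{barrier}. Therefore, on $[t_0,t_1]$,
\[
 \{\sd_{F_t}<b^-(t)\}\subset U_t^+,\qquad\{\sd_{F_t}>b^+(t)\}\subset U_t^- .
\]
Since $|E_t|=|F_t|$, this forces $b^-\le0\le b^+$, that is, $|D|\le q\le2\delta$. By continuity, $t_1=\min\{t_0+\tau_1,T\}$. Finally, $|b^\pm|\le4\delta$ gives the $5\delta$-closeness.
\end{proof}

\section{Convergence to a ball}\label{sec3}

In this section the integral term in \eqref{barrier} becomes essential. It closes the gap between an inner and an outer barrier.

\subsection{Main result}

\begin{thm}\label{thm3}
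There are $\eta,\gamma>0$, depending only on $d$ and $s$, with the following property. Consider a solution given by Theorem \ref{thm1}, and assume that
\[
 P(E_0)\le P(B_1)+\eta\qquad\text{or}\qquad B_{1-\eta}\subset E_0\subset B_{1+\eta}.
\]
Then there are $z\in\R^d$ and $C<\infty$ such that for all large $t$
\[
 B_{1-Ce^{-\gamma t}}(z)\subset E_t\subset B_{1+Ce^{-\gamma t}}(z),
\]
and $\Lambda(t)-c_0t$ converges exponentially fast. Under the second assumption the conclusion holds for every weak solution.
\end{thm}

\begin{proof}
At some time the solution is $\delta_0$-close to a unit ball, with $\delta_0$ from Proposition \ref{improve}. Under the second assumption this is true at $t=0$, and under the first it is Proposition \ref{enter}. We then iterate Proposition \ref{improve}. The distance to a ball, the increments of the centers and the increments of $\Lambda(t)-c_0t$ all decay geometrically.
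\end{proof}

\subsection{Improvement of closeness}

We recall the linearization of the curvature at the sphere, see \cite{FFMMM,CFW}. If $\psi$ is small in $C^2(S^{d-1})$, the set with radial function $1+\psi$ has curvature $c_0+\mathcal J\psi+o(\|\psi\|_{C^2})$, uniformly on the sphere, where
\[
 \mathcal J\psi(e):=2\,\mathrm{p.v.}\int_{S^{d-1}}\big(\psi(e)-\psi(e')\big)K(e-e')\,de'-sc_0\,\psi(e).
\]
The spherical harmonics diagonalize $\mathcal J$. The eigenvalue is $-sc_0$ in degree $0$, zero in degree $1$, and positive in all higher degrees.

\begin{prop}[Improvement of closeness]\label{improve}
There are $\delta_0,\tau,C>0$, depending only on $d$ and $s$, such that the following holds. Suppose that a weak solution of volume $|B_1|$ is $\delta$-close to $B_1(z)$ at time $t_0$, with $0<\delta\le\delta_0$. Then on $[t_0,t_0+\tau]$ it is $C\delta$-close to $B_1(z)$, and $|\Lambda(t)-\Lambda(t_0)-c_0(t-t_0)|\le C\delta$. At time $t_0+\tau$ it is $\frac\delta2$-close to a ball $B_1(z')$ with $|z'-z|\le C\delta$.
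\end{prop}

\begin{proof}
Let $z=0$, $t_0=0$ and $D(t):=\Lambda(t)-\Lambda(0)-c_0t$. We fix $\tau$ at the end of the proof. The terms $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and may depend on $\tau$. By Lemma \ref{stab} for the stationary ball, $D=O(\delta)$ and the solution is $O(\delta)$-close to $B_1$ on $[0,\tau]$. Hence
\[
 u(e,t):=\frac1\delta\int_0^\infty\big(\chi_{E_t}-\chi_{B_{1+D(t)}}\big)(re)\,r^{d-1}dr
\]
is $O(1)$. It is continuous in $t$ with values in $L^1(S^{d-1})$. By the volume constraint, its mean value over the sphere is
\begin{equation}\label{mean}
 \bar u(t)=-D(t)/\delta+O(\delta).
\end{equation}

\step{Step 1: Construction of the barriers.}
Since $K(e-\cdot)$ is not integrable over the sphere, there is a polynomial $k$ with $0\le k(e\cdot e')\le\frac12K(e-e')$ such that
\[
 \mathcal K\psi(e):=2\int_{S^{d-1}}k(e\cdot e')\,\psi(e')\,de'\qquad\text{satisfies}\qquad\mathcal K1\ge sc_0+2 .
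\]
Let $X$ be the space spanned by the spherical harmonics of degree at most $\deg k$. It is invariant under $\mathcal J$ and contains the range of $\mathcal K$. Let $\varphi\in C^1([0,\tau];X)$ solve the ordinary differential equation
\begin{equation}\label{ode}
 \partial_t\varphi+\mathcal J\varphi=\mathcal K(u-\varphi)+sc_0D/\delta,\qquad\varphi(0)=0 .
\end{equation}
Then $\varphi=O(1)$. For small $\delta$, the functions
\[
 p^\pm:=1+D+\delta\varphi^\pm,\qquad\varphi^\pm:=\varphi\pm\exp(-t),
\]
are the support functions of smooth, uniformly convex open sets $F_t^\pm$, and $F_0^\pm=B_{1\pm\delta}$. Since $\sd_{F_t^\pm}(x)=\max_e\big(x\cdot e-p^\pm(e,t)\big)$, these are $\Lambda$-test families. Their radial functions are $p^\pm+O(\delta^2)$ in $C^2$. At the boundary point $x=e+O(\delta)$ with normal $e$ we therefore have
\[
 W=\delta\,\partial_t\varphi^\pm-c_0,\qquad H(x,F_t^\pm)=c_0-sc_0D+\delta\,\mathcal J\varphi^\pm+o(\delta).
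\]

\step{Step 2: Verification of \eqref{barrier}.}
For $y\in E_t\triangle F_t^\pm$ we have $|y|=1+O(\delta)$. As $k$ is bounded, $K(x-y)\ge k(e\cdot y/|y|)\ge0$ for small $\delta$. Thus, for $x\in\partial F_t^-$,
\begin{align*}
 2\int_{E_t\setminus F_t^-}K(x-y)\,dy&\ge2\int\big(\chi_{E_t}-\chi_{F_t^-}\big)(y)\,k\big(e\cdot\tfrac y{|y|}\big)\,dy\\
 &=\delta\,\mathcal K(u-\varphi^-)(e)+O(\delta^2).
\end{align*}
Together with \eqref{ode} this gives
\[
 W+H(x,F_t^-)-2\int_{E_t\setminus F_t^-}K(x-y)\,dy\le-\delta\,(\mathcal K1-sc_0-1)\exp(-t)+o(\delta)<0 .
\]
The same computation with all signs reversed shows that the $(-\Lambda)$-test family $\R^d\setminus\overline{F_t^+}$ satisfies \eqref{barrier} for the phase $A^-$. Hence, on $[0,\tau]$,
\begin{equation}\label{trap}
 F_t^-\subset U_t^+,\qquad\R^d\setminus\overline{F_t^+}\subset U_t^- .
\end{equation}

\step{Step 3: Decay.}
By \eqref{trap}, $|u-\varphi|\le2\exp(-t)$ for small $\delta$. So the term $\mathcal K(u-\varphi)$ in \eqref{ode} is bounded by $C'\exp(-t)$, with $C'$ independent of $\tau$. By the spectral properties of $\mathcal J$, the part of $\varphi$ of degree at least $2$ is bounded by $C'\exp(-\gamma't)$, where $C'$ and $\gamma'\in(0,1)$ depend only on $d$ and $s$. By \eqref{mean}, the mean value of $D/\delta+\varphi$ is at most $3\exp(-t)$ in absolute value. Writing the part of $\delta\varphi(\cdot,\tau)$ of degree $1$ as $z'\cdot e$, we obtain
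\[
 |p^\pm(e,\tau)-1-z'\cdot e|\le(C'+4)\,\delta\exp(-\gamma'\tau).
\]
We fix $\tau$ such that the right-hand side is at most $\delta/4$, and then choose $\delta_0$. Since $1+z'\cdot e$ is the support function of $B_1(z')$, the claim follows from \eqref{trap}.
\end{proof}

\subsection{From the deficit to closeness}

\begin{prop}\label{enter}
There is $\eta=\eta(d,s)>0$ such that every solution from Theorem \ref{thm1} with $P(E_0)\le P(B_1)+\eta$ is $\delta_0$-close to a unit ball at some time.
\end{prop}

\begin{proof}
For $\eta\le1$, the radius $r_*$ of Proposition \ref{thin} and the constants in \eqref{HL} and \eqref{HE} depend only on $d$ and $s$. Let $\delta:=\min\{\delta_0,r_*,\frac12\}$. The quantitative fractional isoperimetric inequality \cite[Theorem 1.1]{FFMMM} states that
\[
 \min_z|E\triangle B_1(z)|^2\le C(d,s)\big(P(E)-P(B_1)\big)\qquad\text{if }|E|=|B_1| .
\]
Thus there are points $z_t$ with $|E_t\triangle B_1(z_t)|\le C\sqrt\eta$. By \eqref{HL} and \eqref{HE} there is $\sigma=\sigma(d,s)>0$ such that for small $\eta$ and $1\le t\le t'\le t+\sigma$
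\[
 |\Lambda(t')-\Lambda(t)|\le\delta/16,\qquad|z_{t'}-z_t|\le\delta/16 .
\]

\step{Step 1: Fast barriers.}
Let $F$ be either a ball of radius at least $\delta/4$ contained in $B_{1-\delta/4}(z_t)$, or the exterior of a ball $\overline{B_\rho(z_t)}$ with $\rho\ge1+\delta/4$. We use the phase $A^+$ in the first case and $A^-$ in the second. For $x\in\partial F$ and $t'\in[t,t+\sigma]$ we have $|B_{\delta/8}(x)\setminus A^\pm_{t'}|\le C\sqrt\eta$. Hence, for any $Q>0$,
\[
 \int_{A^\pm_{t'}\setminus F}K(x-y)\,dy\ge\int_{B_{\delta/8}(x)\setminus F}\min\{K(x-y),Q\}\,dy-CQ\sqrt\eta .
\]
This is as large as we wish, uniformly in $F$, if first $Q$ is large and then $\eta$ is small. We fix $\eta$ such that every test family of such sets with $W\le3/\sigma$ satisfies \eqref{barrier} on $[t,t+\sigma]$.

\step{Step 2: The outer phase.}
Suppose that $\{|x-z_t|\ge\rho\}\subset U_t^-$ with $\rho\ge1+\delta/2$. On $[t,t+\sigma]$ we decrease the radius linearly from $\rho$ to $\max\{\rho-1,1+\delta/2\}$ and add $\Lambda(t')-\Lambda(t)$ to it. The exteriors of these balls form a $(-\Lambda)$-test family as in Step 1. Therefore
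\[
 \big\{|x-z_{t+\sigma}|\ge\max\{\rho-1,1+\tfrac\delta2\}+\tfrac\delta4\big\}\subset U^-_{t+\sigma}.
\]
Starting from the confinement in Theorem \ref{thm1} and iterating, we obtain $\{|x-z_t|\ge1+\delta\}\subset U_t^-$ for all large $t$.

\step{Step 3: The inner phase.}
By Proposition \ref{thin} there is a large $t$ such that $U_t^+$ contains a ball $B_\delta(x)$. For small $\eta$ this implies $|x-z_t|\le1-\frac78\delta$. On $[t,t+\sigma]$ we interpolate centers and radii linearly between $B_{\delta/2}(x)$ and $B_{1-\delta/2}(z_t)$, and again add $\Lambda(t')-\Lambda(t)$ to the radius. This is a $\Lambda$-test family as in Step 1. Hence
\[
 \overline{B_{1-\delta}(z_{t+\sigma})}\subset B_{1-9\delta/16}(z_t)\subset U^+_{t+\sigma}.
\]
Together with Step 2, this shows that the solution is $\delta$-close to $B_1(z_{t+\sigma})$ at time $t+\sigma$.
\end{proof}

\end{document}
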